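\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathcal A}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Lip}{Lip}

\title[Convergence of minimizers without Poincar\'e inequalities]{$\Gamma$-convergence and Lipschitz vector fields: convergence of minimizers without Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

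\begin{document}

\begin{abstract}
We characterize the families $X$ of Lipschitz vector fields for which $\Gamma$-convergence of integral functionals always implies convergence of minima and minimizers of Dirichlet problems. The condition is that bounded sets of $W^{1,p}_X$ be relatively compact in measure. We prove that it holds when $X$ is bracket generating almost everywhere, with no regularity beyond Lipschitz continuity. The compactness then persists along every equi-Lipschitz sequence converging uniformly to $X$, so that minimizers converge for moving vector fields as well. We also show that differentiability of the integrands passes to the $\Gamma$-limit, under the usual H\"older condition on their gradients.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ be a bounded open set and let $1<p<\infty$. Let $X=(X_1,\dots,X_m)$ and $X^h=(X^h_1,\dots,X^h_m)$, $h\in\N$, be families of Lipschitz vector fields on $\Om$. We are concerned with the limit, as $h\to\infty$, of the problems
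\begin{equation}\label{pb}
\inf\big\{F_h(u)+G(u):\ u-\varphi_h\in W^{1,p}_{X^h,0}(\Om)\big\},
\end{equation}
where
\begin{equation}\label{funct}
F_h(u):=\int_\Om f_h(x,X^hu)\,dx,\qquad G(u):=\int_\Om g(x,u)\,dx,
\end{equation}
and $F_h:=\infty$ on $L^p(\Om)\setminus W^{1,p}_{X^h}(\Om)$. The Sobolev spaces are recalled in Section \ref{sec2}. We let $\Xi_h$ be equal to $F_h+G$ on $\varphi_h+W^{1,p}_{X^h,0}(\Om)$ and to $\infty$ elsewhere in $L^p(\Om)$. The functionals $F$ and $\Xi$ are defined in the same way from $X$, $f$ and $\varphi$. By the \emph{static case} we mean $X^h=X$ and $\varphi_h=\varphi$ for every $h$.

Denote by $C(x)$ and $C^h(x)$ the $m\times n$ matrices with rows $X_j(x)$ and $X^h_j(x)$. Let $\lambda_h\ge0$ be the largest constant such that $\lambda_h\int_\Om|w|^p\le\int_\Om|X^hw|^p$ on $W^{1,p}_{X^h,0}(\Om)$; it may be zero. The data are subject to the following conditions.
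\begin{itemize}
\item[($D_1$)] $C^h\to C$ uniformly on $\Om$.
\item[($D_2$)] $f_h,f:\Om\times\R^m\to\R$ are Borel functions, convex in the second variable, which lie between $c_0|\eta|^p-a_0(x)$ and $c_1|\eta|^p+a_1(x)$. Here $0<c_0\le c_1$ and $0\le a_0,a_1\in L^1(\Om)$.
\item[($D_3$)] $g$ is a Carath\'eodory function and
\[
d_0|s|^p-b_0(x)\le g(x,s)\le d_1|s|^p+b_1(x),
\]
where $0\le b_0,b_1\in L^1(\Om)$, $d_1>0$ and $d_0>-c_0\liminf_h\lambda_h$.
\item[($D_4$)] $\varphi_h\in W^{1,p}_{X^h}(\Om)$, $\varphi\in W^{1,p}_X(\Om)$, and $\varphi_h\to\varphi$, $X^h\varphi_h\to X\varphi$ in $L^p$.
\end{itemize}

In the static case, Maione, Pinamonti and Serra Cassano \cite[Theorem 1.2]{MPSC2} proved that minima and minimizers of \eqref{pb} converge whenever $(F_h)_h$ $\Gamma$-converges to $F$ in $L^p(\Om)$. They assume that $\Om$ is connected and that the $X_j$ are linearly independent outside a closed null set (LIC). They also require three conditions on a neighborhood of $\overline\Om$: the Carnot--Carath\'eodory distance is finite and continuous (H1), Lebesgue measure is locally doubling for it (H2), and a pointwise Poincar\'e-type inequality holds on its balls (H3). We shall use none of these hypotheses. In their place we introduce an analytic condition and an algebraic one.

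\begin{defi}
The family $X$ satisfies \emph{compactness in measure} (CM) if every bounded sequence in $W^{1,p}_X(\Om)$ has a subsequence converging in measure.
\end{defi}

The bracket $[Z,Y]:=DY\,Z-DZ\,Y$ of two Lipschitz fields is defined almost everywhere. It is only bounded and measurable, so some care is needed in order to iterate it.

\begin{defi}\label{AH}
Let $\mathcal L(X)$ be the smallest set of measurable vector fields on $\Om$, identified when equal a.e., such that
\begin{itemize}
\item[($L_1$)] it contains $X_1,\dots,X_m$;
\item[($L_2$)] it is closed under sums, multiplication by measurable functions and convergence in measure;
\item[($L_3$)] if it contains $\chi_EY$, with $Y$ Lipschitz and $E\subset\Om$ measurable, then it contains $\chi_E[X_j,Y]$ for every $j$.
\end{itemize}
The family $X$ satisfies the \emph{almost everywhere H\"ormander condition} (AH) if $\mathcal L(X)$ contains the coordinate fields $e_1,\dots,e_n$.
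\end{defi}

For instance, (AH) holds for all Lipschitz fields such that the vectors $X_j(x)$ and $[X_i,X_j](x)$ span $\R^n$ for a.e.\ $x$. Our main result is the following.

\begin{teo}\label{main}
Assume $(D_1)$--$(D_4)$ and one of the following conditions:
\begin{itemize}
\item[(a)] $X$ satisfies {\rm(CM)}, and $|C(x)\xi|\le K|C^h(x)\xi|$ for some constant $K$ and all $x,\xi,h$;
\item[(b)] $X$ satisfies {\rm(AH)}, the $X^h$ are equi-Lipschitz, and $\Om$ has Lipschitz boundary.
\end{itemize}
If $(F_h)_h$ $\Gamma$-converges to $F$ in $L^p(\Om)$, then
\begin{itemize}
\item[(i)] $\Xi$ attains its minimum and $\inf\Xi_h\to\min\Xi$;
\item[(ii)] if $\Xi_h(u_h)-\inf\Xi_h\to0$, then a subsequence of $(u_h)_h$ converges strongly in $L^p(\Om)$ to a minimizer $u$ of $\Xi$, and $F_h(u_h)\to F(u)$ along it.
\end{itemize}
\end{teo}

The convergence in (ii) is strong even though $W^{1,p}_{X,0}(\Om)$ need not embed compactly in $L^p(\Om)$; see Remark \ref{examples}. In the static case our hypothesis cannot be weakened.

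\begin{teo}\label{sharp}
In the static case the following are equivalent:
\begin{itemize}
\item[(i)] $X$ satisfies {\rm(CM)};
\item[(ii)] for all data satisfying $(D_2)$--$(D_4)$ such that $(F_h)_h$ $\Gamma$-converges to $F$ in $L^p(\Om)$, the functionals $\Xi_h$ and $\Xi$ attain their minima, $\min\Xi_h\to\min\Xi$, and every sequence of minimizers of $\Xi_h$ has a subsequence converging to a minimizer of $\Xi$, weakly in $W^{1,p}_X(\Om)$ and strongly in $L^p(\Om)$.
\end{itemize}
If {\rm(CM)} fails and $C(x)\ne0$ a.e., then even the convergence of the infima fails for some $\Gamma$-convergent sequence, with $g(x,s)=|s|^p$ and $\varphi=0$.
\end{teo}

Most of the work goes into the next theorem, on which case (b) rests.

\begin{teo}\label{rellich}
Let $X$ satisfy {\rm(AH)} and let the $X^h$ be equi-Lipschitz and satisfy $(D_1)$. If $u_h\in W^{1,1}_{X^h}(\Om)$ and
\[
\sup_h\int_\Om\big(|u_h|+|X^hu_h|\big)\,dx<\infty,
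\]
then a subsequence of $(u_h)_h$ converges in measure. In particular, {\rm(AH)} implies {\rm(CM)} for every $p$.
\end{teo}

The last result concerns momenta. Let $H(x):=C(x)\R^n$ and let $\Pi(x)$ be the orthogonal projection of $\R^m$ onto $H(x)$. Only the restriction of $f(x,\cdot)$ to $H(x)$ affects $F$, and $H(x)=\R^m$ a.e.\ under (LIC). We write $F_h(\cdot,A)$ and $F(\cdot,A)$ for the functionals on $L^p(\Om)$ obtained by localizing $F_h$ and $F$ to an open set $A\subset\Om$.

\begin{teo}\label{momenta}
Assume $(D_1)$ and $(D_2)$. Let $F_h(\cdot,A)$ $\Gamma$-converge to $F(\cdot,A)$ in $L^p(\Om)$ for $A=\Om$ and for every ball $A\Subset\Om$. Suppose that, for a.e.\ $x$, $f_h(x,\cdot)$ is of class $C^1$ and
\begin{equation}\label{holder}
|\nabla_\eta f_h(x,\eta_1)-\nabla_\eta f_h(x,\eta_2)|\le\bar c\,|\eta_1-\eta_2|^\alpha\big(|\eta_1|+|\eta_2|+b(x)\big)^{p-1-\alpha},
\end{equation}
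with $0<\alpha\le\min\{1,p-1\}$ and $0\le b\in L^p(\Om)$. Then
\begin{itemize}
\item[(i)] for a.e.\ $x$, the restriction of $f(x,\cdot)$ to $H(x)$ is of class $C^1$;
\item[(ii)] if $u_h\to u$ in $L^p(\Om)$ and $F_h(u_h)\to F(u)<\infty$, then
\begin{equation}\label{convmom}
\Pi\,\nabla_\eta f_h(\cdot,X^hu_h)\rightharpoonup\nabla_Hf(\cdot,Xu)\quad\text{weakly in }L^{p'}(\Om)^m,
\end{equation}
where $\nabla_Hf$ is the gradient of that restriction.
\end{itemize}
\end{teo}

Differentiability of the limit is an assumption in \cite[Theorem 1.3]{MPSC2}, and \cite[Remark 4.4]{MPSC2} asks whether it can be deduced. Part (i) shows that it can, under the H\"older condition of that theorem with $\alpha>0$. Combining Theorems \ref{main}(ii) and \ref{momenta}(ii) gives the following.

\begin{cor}
Under the hypotheses of Theorems \ref{main} and \ref{momenta}, every sequence with $\Xi_h(u_h)-\inf\Xi_h\to0$ has a subsequence which converges in $L^p(\Om)$ to a minimizer $u$ of $\Xi$ and satisfies \eqref{convmom}.
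\end{cor}

Let us compare these statements with the literature. As in \cite{MPSC2}, $\Gamma$-convergence is a hypothesis here. The corresponding $\Gamma$-compactness theorems are proved in \cite{MPSC1} under (LIC), by Verzellesi \cite{Ve} without it, and by Maione, Paronetto and Verzellesi \cite{MPV} for moving fields.

The paper \cite{MPV} is the closest to ours. The two kinds of moving fields in Theorem \ref{main} are modeled on its classes $\mathcal S_1$ and $\mathcal S_2$, and it also treats minimizers and momenta. For compactness it requires (H1)--(H3) in the first class. In the second it requires $X$ to be smooth and to satisfy H\"ormander's condition at every point of a neighborhood of $\overline\Om$. These assumptions are strictly stronger than (CM) and (AH), respectively.

For nonsmooth fields, compact embeddings are usually derived from Poincar\'e inequalities on balls \cite{FSSC2,GN,CRW}. Such inequalities are available under additional regularity or structure; see \cite{LM,MM,BBP,EL}. Nonsmooth versions of Chow's theorem \cite{RS,KST} address connectivity. We do not know of an earlier compactness theorem under an almost everywhere bracket condition for general Lipschitz fields, even in step two and in the static case.

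To prove Theorem \ref{rellich} we compare a function with its averages along compositions of flows, an idea familiar from \cite{LM}. The difficulty is that the derivatives of these compositions converge only weakly as $h\to\infty$. We choose the flow times at random and concatenate independent paths of very different lengths. This reduces the fluctuations of the derivatives, while their means are stable under uniform convergence.

The paper is organized as follows. Section \ref{sec2} collects facts about the Sobolev spaces and some examples. Theorem \ref{rellich} is proved in Section \ref{sec3}, and Theorems \ref{main}, \ref{sharp} and \ref{momenta} in Section \ref{sec4}.

\section{Functional setting}\label{sec2}

We write $|E|$ and $\chi_E$ for the Lebesgue measure and the characteristic function of $E$, and $T_M(s):=\max\{-M,\min\{s,M\}\}$. The letter $c$ denotes constants independent of $h$.

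For $1\le r<\infty$, $W^{1,r}_X(\Om)$ is the space of $u\in L^r(\Om)$ for which the distributions $X_ju:\psi\mapsto-\int u\dive(\psi X_j)\,dx$ belong to $L^r(\Om)$. Its norm is $(\int_\Om|u|^r+|Xu|^r)^{1/r}$, and it is reflexive for $r>1$. The closure of $C_c^\infty(\Om)$ is denoted by $W^{1,r}_{X,0}(\Om)$.

We use Friedrichs' lemma \cite{Fr} (see also \cite{FSSC1,GN}) in the following form. Let $Z$ be a Lipschitz field on $\R^n$, let $\rho\in C_c^\infty(\R^n)$ have integral one, and put $\rho_\eps:=\eps^{-n}\rho(\cdot/\eps)$. If $v$ has compact support and $v,Zv\in L^r(\R^n)$, then
\begin{equation}\label{friedrichs}
Z(\rho_\eps*v)\to Zv\quad\text{in }L^r(\R^n).
\end{equation}
Hence compactly supported elements of $W^{1,r}_X(\Om)$ belong to $W^{1,r}_{X,0}(\Om)$, and $Xu(x)\in H(x)$ a.e.\ for every $u\in W^{1,r}_X(\Om)$. We also use the usual rules for truncations (see \cite{GN}): $T_M$ preserves both spaces, and $X(T_Mu)=\chi_{\{|u|\le M\}}Xu$.

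When the $X^h$ are equi-Lipschitz and $(D_1)$ holds, we extend all coefficients to $\R^n$ by McShane's formula, with a common constant, and truncate them at a common level. Setting $X^\infty:=X$, we then have, for some $L\ge1$,
\begin{equation}\label{ext}
|X^h_j|\le L,\quad\Lip(X^h_j)\le L\quad(h\le\infty),\qquad X_j^h\to X_j\text{ uniformly on }\R^n.
\end{equation}

\begin{oss}\label{examples}
(i) Conditions (H1)--(H3) imply (CM), since they give a compact embedding of $W^{1,p}_X(\Om)$ in $L^p_{\rm loc}(\Om)$ \cite[Proposition 2.11]{MPSC2}.

(ii) Smooth fields whose iterated brackets span $\R^n$ at a.e.\ point satisfy (AH). No bound on the step is needed, by $(L_2)$.

(iii) Let $X_1=\partial_1+\gamma_1\partial_3$ and $X_2=\partial_2+\gamma_2\partial_3$, with $\gamma_1,\gamma_2$ Lipschitz on $\R^3$. Then (AH) holds if $X_1\gamma_2-X_2\gamma_1\ne0$ a.e. This function may take both signs in every open set.

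(iv) The fields $X_j=|x|\partial_j$, $j=1,\dots,n$, satisfy (AH) on the unit ball. The origin is at infinite Carnot--Carath\'eodory distance from all other points. Moreover, the rescalings $u\mapsto k^{n/p}u(k\,\cdot)$ preserve $\|u\|_{L^p}$ and $\|Xu\|_{L^p}$, so $W^{1,p}_{X,0}$ is not compactly embedded in $L^p$.
\end{oss}

\begin{lem}\label{local}
Let $(u_h)_h$ be bounded in $L^1(\Om)$. Let $\zeta_i\in C_c^\infty(\Om;[0,1])$, $i\in\N$, be such that the sets $\{\zeta_i=1\}$ cover almost all of $\Om$. If $(\zeta_iT_Mu_h)_h$ is relatively compact in $L^1(\Om)$ for all $i,M\in\N$, then a subsequence of $(u_h)_h$ converges in measure.
\end{lem}

\begin{proof}
Along a diagonal subsequence, $(T_Mu_h)_h$ is Cauchy in measure on $\Om$ for every $M$. Since $|\{|u_h|>M\}|\le c/M$, so is $(u_h)_h$.
\end{proof}

\begin{lem}\label{boundary}
Assume \eqref{ext} and let $\Om$ have Lipschitz boundary. If $w_h\in W^{1,p}_{X^h,0}(\Om)$ have bounded norms and $w_h\to w$ in measure, then $w\in W^{1,p}_{X,0}(\Om)$.
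\end{lem}

\begin{proof}
Extend all functions by zero. Then $w\in L^p(\R^n)$ and $w_h\to w$ in $L^1(\R^n)$. For $\psi\in C_c^\infty(\R^n)$ we have $|\int w_h\dive(\psi X^h_j)|\le c\|\psi\|_{L^{p'}}$, and $\dive(\psi X^h_j)\to\dive(\psi X_j)$ weakly$^*$ in $L^\infty$. Hence $X_jw\in L^p(\R^n)$.

By a partition of unity, we may assume that $w$ is supported either in a compact subset of $\Om$ or in a small neighborhood of a boundary point. In both cases there is an open cone with vertex at $0$ such that $y+\supp w\subset\Om$ for all small $y$ in the cone. Choose $\rho$ supported in this cone. Then $\rho_\eps*w\in C_c^\infty(\Om)$ for small $\eps$, and \eqref{friedrichs} applies.
\end{proof}

\section{Compactness for almost everywhere bracket generating vector fields}\label{sec3}

In this section \eqref{ext} is in force and $q:=n+1$.

\subsection{Random paths}

\begin{defi}
A \emph{random path} $P$ consists of a probability density $\pi\in C_c^\infty(\R^N)$ for some $N$, indices $j_1,\dots,j_r\in\{1,\dots,m\}$, and affine, possibly constant, functions $\tau_1,\dots,\tau_r:\R^N\to\R$. Its \emph{endpoint maps} are
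\[
\Phi^h_P(t,x):=\exp(\tau_r(t)X^h_{j_r})\circ\dots\circ\exp(\tau_1(t)X^h_{j_1})(x),\qquad h\le\infty,
\]
and its \emph{length} is $\ell(P):=\max_{\supp\pi}\sum_i|\tau_i|$. The \emph{concatenation} $PP'$ has density $\pi(t)\pi'(t')$ and endpoint maps $\Phi^h_{P'}(t',\Phi^h_P(t,x))$.
\end{defi}

We only consider paths with $\ell=\ell(P)\le1/L$, and we drop the index $h=\infty$. We write $\E$ for integration against $\pi\,dt$ and $\|\cdot\|_q$ for the norm of $L^q(\pi\,dt)$.

By Gronwall's lemma, $\Phi^h_P$ is locally Lipschitz in $t$, uniformly in $h$ and $x$, and $\Phi^h_P\to\Phi_P$ uniformly on $\supp\pi\times\R^n$. For $t\in\supp\pi$, the map $\Phi^h_P(t,\cdot)$ is a bi-Lipschitz homeomorphism with constant $e^{L\ell}\le e$, and
\begin{equation}\label{nearid}
|\Phi^h_P(t,x)-x|\le L\ell,\qquad\Lip\big(\Phi^h_P(t,\cdot)-{\rm id}\big)\le e^{L\ell}-1\le2L\ell.
\end{equation}
Approximating in $L^1_{\rm loc}$ by continuous functions, we find for each $v\in L^\infty(\R^n)$ a function $\omega_v$, with $\omega_v(0^+)=0$, such that
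\begin{equation}\label{modulus}
\int_\Om|v(\Phi^h_P(t,x))-v(x)|\,dx\le\omega_v(\ell)
\end{equation}
for all $P$, $h$ and $t\in\supp\pi$. If $v\in W^{1,1}_{X^h}(\R^n)$ has compact support, then
\begin{equation}\label{along}
\int_{\R^n}|v(\Phi^h_P(t,x))-v(x)|\,dx\le e^n\ell\int_{\R^n}|X^hv|\,dx.
\end{equation}
For smooth $v$ this follows by integrating along the path and changing variables. The general case follows from \eqref{friedrichs}.

For $x\in\R^n$ and $\nu\in\R^N$, the derivative $\partial_\nu\Phi^h_P(t,x):=D_t\Phi^h_P(t,x)\nu$ exists for a.e.\ $t$. Its mean is
\[
\mu^h_P(x,\nu):=\E\big[\partial_\nu\Phi^h_P(\cdot,x)\big]=-\int\Phi^h_P(t,x)\,\partial_\nu\pi(t)\,dt.
\]
The last expression shows that $\mu^h_P(\cdot,\nu)$ is continuous and converges uniformly to $\mu_P(\cdot,\nu)$. We measure the fluctuations by
\begin{align*}
s^h_P(x,\nu)&:=\big\|\partial_\nu\Phi^h_P(\cdot,x)-\mu^h_P(x,\nu)\big\|_q,\\
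\sigma_P(x,\nu)&:=\inf_{i\in\N}\,\sup\big\{s^h_P(y,\nu):\ i\le h\le\infty,\ |y-x|<1/i\big\}.
\end{align*}
The function $\sigma_P$ is a finite seminorm in $\nu$ and is upper semicontinuous in $x$, hence Borel. Note that $s^\infty_P\le\sigma_P$.

We need an elementary case of the martingale inequalities in uniformly smooth spaces (cf.\ \cite{Pi}). Put
\[
\Theta(\beta,\beta'):=\big(\beta^q+q^2(\beta')^2(\beta+\beta')^{q-2}\big)^{1/q},\qquad\beta,\beta'\ge0.
\]
This function is continuous, nondecreasing in each variable and positively homogeneous of degree one, and $\Theta(\beta,0)=\beta$. Let $A(t)$ and $B(t,t')$ be bounded random vectors such that $B(t,\cdot)$ has mean zero for every $t$. Then
\begin{equation}\label{mart}
\|A+B\|_q\le\Theta(\|A\|_q,\|B\|_q).
\end{equation}
Indeed, Taylor's formula gives
\[
|A+B|^q\le|A|^q+q|A|^{q-2}\langle A,B\rangle+q^2|B|^2(|A|+|B|)^{q-2}.
\]
The middle term has mean zero, and H\"older's inequality applies to the last one.

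\begin{lem}\label{concat}
Let $x,z,v\in\R^n$ and $\beta\ge0$. Let $P_k$ be random paths and $\nu_k$ vectors such that
\[
\sup_{t\in\supp\pi_k}|\Phi_{P_k}(t,x)-z|\to0,\quad\mu_{P_k}(x,\nu_k)\to v,\quad\limsup_k\sigma_{P_k}(x,\nu_k)\le\beta.
\]
Fix a path $P'$ and a vector $\nu'$, and put $\eps:=4L\,\ell(P')(|v|+\beta)$. Then
\begin{align*}
\limsup_k\big|\mu_{P_kP'}(x,(\nu_k,\nu'))-v-\mu_{P'}(z,\nu')\big|&\le\eps,\\
\limsup_k\sigma_{P_kP'}(x,(\nu_k,\nu'))&\le\Theta\big(\beta,\sigma_{P'}(z,\nu')\big)+\eps.
\end{align*}
\end{lem}

\begin{proof}
Fix $\delta>0$. For all large $h\le\infty$ and all $w$ in a neighborhood $U$ of $z$,
\begin{equation}\label{nbhd}
|\mu^h_{P'}(w,\nu')-\mu_{P'}(z,\nu')|\le\delta,\qquad s^h_{P'}(w,\nu')\le\sigma_{P'}(z,\nu')+\delta.
\end{equation}
Fix $k$ large. Then $w(t):=\Phi^h_{P_k}(t,y)\in U$ for all $t\in\supp\pi_k$, all large $h\le\infty$ and all $y$ close to $x$.

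By \eqref{nearid}, the derivative of $\Phi^h_{P'}(t',w(t))$ with respect to $t$ in the direction $\nu_k$ equals $\partial_{\nu_k}w+R$, where $|R|\le2L\ell(P')|\partial_{\nu_k}w|$ a.e. This uses only the Lipschitz bound on $\Phi^h_{P'}(t',\cdot)-{\rm id}$, and not its differentiability at $w(t)$. Therefore, for a.e.\ $(t,t')$,
\[
\partial_{(\nu_k,\nu')}\Phi^h_{P_kP'}(t,t',y)=\mu^h_{P_k}(y,\nu_k)+\mu_{P'}(z,\nu')+A+B+R+S,
\]
where
\begin{gather*}
A:=\partial_{\nu_k}w(t)-\mu^h_{P_k}(y,\nu_k),\qquad
B:=\partial_{\nu'}\Phi^h_{P'}(t',w(t))-\mu^h_{P'}(w(t),\nu'),\\
S:=\mu^h_{P'}(w(t),\nu')-\mu_{P'}(z,\nu').
\end{gather*}
The sum $A+B$ has mean zero. By \eqref{mart} and \eqref{nbhd},
\begin{align*}
\|A+B\|_q&\le\Theta\big(s^h_{P_k}(y,\nu_k),\,\sigma_{P'}(z,\nu')+\delta\big),\\
\|R+S\|_q&\le2L\ell(P')\big(|\mu^h_{P_k}(y,\nu_k)|+s^h_{P_k}(y,\nu_k)\big)+\delta.
\end{align*}
The term $R+S$ changes the mean by at most $\|R+S\|_q$, and the fluctuation by at most twice this amount. Take $h=\infty$ and $y=x$ for the first assertion, and the upper limit as $h\to\infty$ and $y\to x$ for the second. Then let $k\to\infty$ and $\delta\to0$.
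\end{proof}

\subsection{Attainable vector fields}

\begin{defi}
Let $Y:\Om\to\R^n$ and $\beta:\Om\to[0,\infty)$ be measurable. We write $Y\in\mA(\beta)$ if the infimum of
\begin{equation}\label{defect}
\ell(P)+\int_\Om\min\Big\{1,\ |\mu_P(x,\nu(x))-Y(x)|+\big(\sigma_P(x,\nu(x))-\beta(x)\big)^+\Big\}\,dx
\end{equation}
over all random paths $P$ and all measurable $\nu:\Om\to\R^N$ is zero.
\end{defi}

Equivalently, there is a sequence $(P_k,\nu_k)$, which we call \emph{approximating}, such that $\ell(P_k)\to0$ and, for a.e.\ $x\in\Om$,
\[
\mu_{P_k}(x,\nu_k(x))\to Y(x),\qquad\limsup_k\sigma_{P_k}(x,\nu_k(x))\le\beta(x).
\]
The paths do not depend on $x$, and no bound is imposed on $\nu_k$.

\begin{lem}\label{module}
\begin{itemize}
\item[(i)] $\mA(\beta)=\mA(0)$ for every $\beta$.
\item[(ii)] $\mA(0)$ has properties $(L_1)$ and $(L_2)$.
\item[(iii)] Finitely many fields of $\mA(0)$ admit approximating sequences, with $\beta=0$, which share the same paths $P_k$.
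\end{itemize}
\end{lem}

\begin{proof}
Two properties follow directly from the definition. If $Y\in\mA(\beta)$ and $\gamma$ is a measurable function, then $\gamma Y\in\mA(|\gamma|\beta)$. If $Y_i\in\mA(\beta_i)$, and $Y_i\to Y$, $\beta_i\to\beta$ in measure, then $Y\in\mA(\beta)$. We claim that, in addition,
\begin{equation}\label{sum}
Y\in\mA(\beta),\quad Y'\in\mA(\beta')\quad\Longrightarrow\quad Y+Y'\in\mA(\Theta(\beta,\beta')).
\end{equation}
Let $(P_k,\nu_k)$ and $(P'_l,\nu'_l)$ be approximating sequences. Consider $P_kP'_l$ with the vector $(\nu_k(x),\nu'_l(x))$, and apply Lemma \ref{concat} with $z=x$. For a.e.\ $x$, the integrand of \eqref{defect} relative to $Y+Y'$ and $\Theta(\beta,\beta')$ has $\limsup_l\limsup_k$ equal to zero. It is bounded by one, so two applications of Fatou's lemma prove \eqref{sum}.

(i) Let $\theta:=1/(2q^2)$ and $\kappa:=\Theta(1-\theta,\theta)$. Then
\[
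\kappa^q\le1-\theta+q^2\theta^2=1-\theta/2<1.
\]
If $Y\in\mA(\beta)$, then \eqref{sum} applied to $(1-\theta)Y$ and $\theta Y$ gives $Y\in\mA(\kappa\beta)$. By iteration, $Y\in\mA(\kappa^i\beta)$ for all $i$, whence $Y\in\mA(0)$.

(ii) Property $(L_2)$ has just been proved. For $(L_1)$, take $\Phi^h(t,y)=\exp(tX^h_j)(y)$, a density supported in $(-1/k,1/k)$, and $\nu=1$. Then $\partial_t\Phi^h(t,y)=X^h_j(\Phi^h(t,y))$ differs from $X_j(x)$ by at most $\|X^h_j-X_j\|_\infty+L|y-x|+L^2/k$.

(iii) We argue by induction. Suppose that $(P_k,\nu^i_k)$ approximates $Y_i$ for $i<r$ and that $(P'_l,\nu'_l)$ approximates $Y_r$. Use the paths $P_kP'_l$, with the vectors $(\nu^i_k,0)$ for $i<r$ and $(0,\nu'_l)$ for $i=r$. As in the proof of \eqref{sum}, the sum of the $r$ quantities \eqref{defect} has $\limsup_l\limsup_k$ equal to zero.
\end{proof}

By part (i), in order to attain a bracket it is enough to keep the fluctuations bounded.

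\begin{lem}\label{bracket}
$\mA(0)$ has property $(L_3)$. Consequently, $\mathcal L(X)\subset\mA(0)$.
\end{lem}

\begin{proof}
Let $Y$ be Lipschitz, and extend it to $\R^n$. Let $(P_k,\nu_k)$ approximate $\chi_EY$ with $\beta=0$. Fix $j$ and $0<s<1/(2L)$, and put $\psi_s:=\exp(sX_j)$.

\medskip\noindent{\bf 1st step.} Let $Q_k$ be obtained from $P_k$ by appending the flow of the $j$-th field for the constant time $s$. Thus $\Phi^h_{Q_k}=\exp(sX^h_j)\circ\Phi^h_{P_k}$. We show that, along a subsequence and for a.e.\ $x\in E$,
\begin{equation}\label{transport}
\mu_{Q_k}(x,\nu_k(x))\to D\psi_s(x)Y(x),\qquad\limsup_k\sigma_{Q_k}(x,\nu_k(x))\le4Ls|Y(x)|.
\end{equation}
By \eqref{nearid}, $|\partial_\nu\Phi^h_{Q_k}-\partial_\nu\Phi^h_{P_k}|\le2Ls|\partial_\nu\Phi^h_{P_k}|$. Hence
\[
\sigma_{Q_k}\le\sigma_{P_k}+4Ls\big(|\mu_{P_k}|+\sigma_{P_k}\big),
\]
which gives the second assertion.

The maps $\Phi_{P_k}(t,\cdot)$ are bi-Lipschitz. By Fubini's theorem, for a.e.\ $x$ the map $\psi_s$ is therefore differentiable at $\Phi_{P_k}(t,x)$ for a.e.\ $t$. For such $x$ the chain rule yields
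\begin{align*}
|\mu_{Q_k}(x,\nu_k(x))-D\psi_s(x)Y(x)|
&\le e\,\E\big|\partial_{\nu_k(x)}\Phi_{P_k}(\cdot,x)-Y(x)\big|\\
&\quad+|Y(x)|\,\E\big|D\psi_s(\Phi_{P_k}(\cdot,x))-D\psi_s(x)\big|.
\end{align*}
The first term tends to zero a.e.\ in $E$, because $s^\infty_{P_k}\le\sigma_{P_k}$. The second tends to zero in $L^1(\Om)$ by \eqref{modulus}. This proves \eqref{transport}.

\medskip\noindent{\bf 2nd step.} Let $E_s:=E\cap\psi_s^{-1}(E)$. Consider the paths $Q_kP_l$ with the vector
\[
\frac1s\big(-\nu_k(x),\ \nu_l(\psi_s(x))\big)\quad\text{if }x\in E_s,\qquad0\quad\text{otherwise}.
\]
For a.e.\ $x\in E_s$, Lemma \ref{concat} applies with
\[
z=\psi_s(x),\qquad v=-\tfrac1sD\psi_s(x)Y(x),\qquad\beta=4L|Y(x)|.
\]
Moreover, $\mu_{P_l}(z,\nu_l(z))\to Y(z)$ and $\sigma_{P_l}(z,\nu_l(z))\to0$ for a.e.\ such $x$, since $\psi_s^{-1}$ preserves null sets. Let $k\to\infty$ and then $l\to\infty$, keeping $s$ fixed. The upper limit of the fluctuations is at most $4L|Y|$, and the means tend to
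\[
W_s:=\chi_{E_s}\Big(\frac{Y\circ\psi_s-Y}{s}-\frac{D\psi_s-I}{s}\,Y\Big).
\]
By Fatou's lemma, the infimum of \eqref{defect} relative to $\chi_E[X_j,Y]$ and $4L|Y|$ does not exceed
\begin{equation}\label{rest}
s+\int_\Om\min\big\{1,|W_s-\chi_E[X_j,Y]|\big\}\,dx.
\end{equation}

\medskip\noindent{\bf 3rd step.} Let $s\to0$. By \eqref{modulus}, $|E\setminus E_s|\to0$. At each point of differentiability of $Y$ we have $(Y\circ\psi_s-Y)/s\to DY\,X_j$. Finally,
\[
\frac{D\psi_s-I}s=\frac1s\int_0^sDX_j(\psi_\tau)\,D\psi_\tau\,d\tau\to DX_j\quad\text{in }L^1(\Om),
\]
by \eqref{nearid} and \eqref{modulus}. Thus \eqref{rest} tends to zero, and $\chi_E[X_j,Y]\in\mA(4L|Y|)=\mA(0)$.
\end{proof}

\subsection{Compactness in measure}

The last ingredient comes from the divergence structure of the Jacobian determinant (see \cite{Da}).

\begin{lem}\label{piola}
Let $z_h$ be uniformly bounded Borel functions which vanish outside $\Om$ and converge weakly$^*$ to zero. Let $P$ be a random path. Then, for a.e.\ $x\in\Om$ and all $\nu^1,\dots,\nu^n\in\R^N$,
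\[
\E\Big[z_h(\Phi^h_P(\cdot,x))\,\det\big(\partial_{\nu^1}\Phi^h_P(\cdot,x),\dots,\partial_{\nu^n}\Phi^h_P(\cdot,x)\big)\Big]\to0.
\]
\end{lem}

\begin{proof}
Let $\Phi:\R^N\to\R^n$ be smooth and let $V$ be the matrix with columns $\partial_{\nu^i}\Phi$. Piola's identity for the map $y\mapsto\Phi(t+\sum_iy_i\nu^i)$ reads $\sum_i\partial_{\nu^i}((\cof V)e_i)=0$. Hence, for every smooth vector field $U$,
\begin{equation}\label{parts}
\int(\dive U)(\Phi)\,\det V\;\pi\,dt=-\sum_{i=1}^n\int\big\langle U(\Phi),(\cof V)e_i\big\rangle\,\partial_{\nu^i}\pi\,dt.
\end{equation}
By mollification, \eqref{parts} holds for locally Lipschitz $\Phi$.

Let $U_h$ be the convolution of $z_h$ with the gradient of the fundamental solution of the Laplacian, so that $\dive U_h=z_h$. This kernel is locally integrable. Thus the $U_h$ are locally equicontinuous and tend to zero pointwise, hence locally uniformly.

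Apply \eqref{parts} to $\Phi=\Phi^h_P(\cdot,x)$ and $U=\rho_\eps*U_h$. For a.e.\ $x$ and every $h$, the point $\Phi^h_P(t,x)$ is a Lebesgue point of $z_h$ for a.e.\ $t\in\supp\pi$, again by Fubini's theorem. For these $x$ we may let $\eps\to0$, and we obtain \eqref{parts} with $z_h$ and $U_h$ in place of $\dive U$ and $U$. Its right-hand side tends to zero as $h\to\infty$, because $\Phi$ and $V$ are bounded on $\supp\pi$ uniformly in $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rellich}]
Fix $\zeta\in C_c^\infty(\Om;[0,1])$ and $M\in\N$. Put $v_h:=\zeta T_Mu_h$, extended by zero. Then $|v_h|\le M$ and $\int|X^hv_h|\le c$. The hypotheses pass to subsequences. By Lemma \ref{local}, it therefore suffices to assume that $v_h\to v$ weakly$^*$ and to prove that $z_h:=v_h-v\to0$ in $L^1(\Om)$.

By (AH) and Lemmas \ref{bracket} and \ref{module}(iii), the fields $e_i$ have approximating sequences $(P_k,\nu^i_k)$ with $\beta=0$ and common paths. Let $V^h_k(t,x)$ be the matrix with columns $\partial_{\nu^i_k(x)}\Phi^h_{P_k}(t,x)$. Then
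\[
\limsup_h\|V^h_k(\cdot,x)-I\|_q\le\eps_k(x):=\sum_{i=1}^n\Big(|\mu_{P_k}(x,\nu^i_k(x))-e_i|+\sigma_{P_k}(x,\nu^i_k(x))\Big),
\]
and $\eps_k\to0$ a.e. We have $|\det V-1|\le c(|V-I|+|V-I|^n)$, $q\ge n$ and $|z_h|\le2M$. Hence Lemma \ref{piola} gives, for every $k$ and a.e.\ $x$,
\[
\limsup_h\big|\E[z_h(\Phi^h_{P_k}(\cdot,x))]\big|\le2M\min\big\{1,c(\eps_k(x)+\eps_k(x)^n)\big\}.
\]
On the other hand, \eqref{along} for $v_h$ and \eqref{modulus} for $v$ give
\[
\int_\Om\big|z_h(x)-\E[z_h(\Phi^h_{P_k}(\cdot,x))]\big|\,dx\le c\,\ell(P_k)+\omega_v(\ell(P_k)).
\]
The constants do not depend on $k$. By Fatou's lemma for uniformly bounded functions,
\[
\limsup_h\int_\Om|z_h|\,dx\le c\,\ell(P_k)+\omega_v(\ell(P_k))+2M\int_\Om\min\{1,c(\eps_k+\eps_k^n)\}\,dx.
\]
The right-hand side tends to zero as $k\to\infty$.
\end{proof}

\section{Convergence of minima, minimizers and momenta}\label{sec4}

\subsection{Minima and minimizers}

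The functionals $\Xi_h$ need not be equicoercive in $L^p(\Om)$, because bounded sequences may concentrate. We split off the concentrating part, in the spirit of \cite{BL}, and show that it has a positive cost. The boundary values are handled by De Giorgi's slicing argument, as in \cite[Chapters 19 and 21]{DM}.

\begin{proof}[Proof of Theorem \ref{main}]
Write $\|\cdot\|$ for the norm of $L^p(\Om)$ and $\|w\|_h^p:=\|w\|^p+\|X^hw\|^p$. By $(D_3)$, $G$ is continuous on $L^p(\Om)$. By $(D_1)$, $(D_4)$ and a diagonal argument, for every $u\in\varphi+W^{1,p}_{X,0}(\Om)$ there are
\begin{equation}\label{vh}
v_h\in\varphi_h+C_c^\infty(\Om)\quad\text{with}\quad v_h\to u,\quad X^hv_h\to Xu\quad\text{in }L^p.
\end{equation}

\medskip\noindent{\bf 1st step.} We prove that
\begin{equation}\label{upper}
\limsup_h\,\inf\Xi_h\le\inf\Xi<\infty.
\end{equation}
Let $u$ and $v_h$ be as in \eqref{vh}. Choose $y_h\to u$ in $L^p(\Om)$ with $F_h(y_h)\to F(u)$, so that $\|X^hy_h\|^p\le c$ for large $h$. Fix a compact set $S\subset\Om$ and $k\in\N$. Take $\zeta_1,\dots,\zeta_k\in C_c^\infty(\Om;[0,1])$, equal to one on $S$, such that the sets $\{0<\zeta_i<1\}$ are pairwise disjoint.

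For each large $h$ there is an $i$ such that the integral of $|X^hy_h|^p$ over $\{0<\zeta_i<1\}$ is at most $c/k$. The functions $w_h:=v_h+\zeta_i(y_h-v_h)$ belong to $\varphi_h+W^{1,p}_{X^h,0}(\Om)$ and tend to $u$ in $L^p(\Om)$. By $(D_2)$,
\begin{align*}
F_h(w_h)\le F_h(y_h)&+c\int_{\Om\setminus S}\big(a_0+a_1+|X^hv_h|^p\big)\,dx+\frac ck\\
&+c\max_i\|X^h\zeta_i\|_\infty^p\,\|y_h-v_h\|^p,
\end{align*}
with $c$ independent of $k$ and $S$. Let $h\to\infty$, then $k\to\infty$ and $S\uparrow\Om$. We obtain $\limsup_h\inf\Xi_h\le\Xi(u)$, which proves \eqref{upper}.

\medskip\noindent{\bf 2nd step.} By $(D_3)$ there is $\kappa\in(0,c_0)$ such that $(c_0-\kappa)\lambda_h+d_0-\kappa\ge0$ for large $h$. For these $h$,
\begin{equation}\label{coerc}
c_0\|X^hw\|^p+d_0\|w\|^p\ge\kappa\|w\|_h^p\qquad\text{for all }w\in W^{1,p}_{X^h,0}(\Om).
\end{equation}
Combine this with $(D_4)$ and the inequality $\big||\xi+\xi'|^p-|\xi|^p\big|\le\delta|\xi|^p+c_\delta|\xi'|^p$, for small $\delta$. We get
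\[
\Xi_h(\varphi_h+w)\ge\frac\kappa2\|w\|_h^p-c.
\]
In particular, $\inf\Xi_h$ is finite for large $h$.

Let $(u_h)_h$ be as in (ii), and pass to an arbitrary subsequence. By \eqref{upper}, $\|u_h-\varphi_h\|_h$ is bounded. We claim that a further subsequence converges in measure to some $u\in\varphi+W^{1,p}_{X,0}(\Om)$.

In case (a), the inequality $|Xw|\le K|X^hw|$ for $w\in C_c^\infty(\Om)$ shows that $(u_h-\varphi_h)_h$ is bounded in $W^{1,p}_{X,0}(\Om)$. The claim follows from (CM) and reflexivity. In case (b), it follows from Theorem \ref{rellich} and Lemma \ref{boundary}.

\medskip\noindent{\bf 3rd step.} Choose $v_h$ as in \eqref{vh} for this $u$, and set
\[
A_h:=\{|u_h-v_h|>1\},\qquad\tilde u_h:=v_h+T_1(u_h-v_h),\qquad r_h:=u_h-\tilde u_h.
\]
Then $|A_h|\to0$ and $\tilde u_h\to u$ in $L^p(\Om)$. Both $\tilde u_h-\varphi_h$ and $r_h$ belong to $W^{1,p}_{X^h,0}(\Om)$, and $\|r_h\|_h$ is bounded.

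Outside $A_h$ we have $r_h=0$ and $X^hr_h=0$ a.e., while $X^h\tilde u_h=X^hv_h$ a.e.\ on $A_h$. The integrals over $A_h$ of $|\tilde u_h|^p$, $|X^hv_h|^p$, $a_i$ and $b_i$ tend to zero, by equi-integrability. The growth conditions and \eqref{coerc} therefore give
\begin{align*}
\Xi_h(u_h)-\Xi_h(\tilde u_h)&\ge\int_{A_h}\big(c_0|X^hv_h+X^hr_h|^p+d_0|\tilde u_h+r_h|^p\big)\,dx+o(1)\\
&=c_0\|X^hr_h\|^p+d_0\|r_h\|^p+o(1)\ \ge\ \kappa\|r_h\|_h^p+o(1).
\end{align*}
By the $\Gamma$-$\liminf$ inequality, $\liminf_h\Xi_h(\tilde u_h)\ge\Xi(u)$. Hence $\liminf_h\Xi_h(u_h)\ge\Xi(u)$ and, by \eqref{upper},
\[
\Xi(u)+\kappa\limsup_h\|r_h\|_h^p\le\limsup_h\Xi_h(u_h)\le\inf\Xi.
\]
It follows that $u$ minimizes $\Xi$, that $u_h=\tilde u_h+r_h\to u$ in $L^p(\Om)$, and that $\Xi_h(u_h)\to\Xi(u)$. Since $G$ is continuous, $F_h(u_h)\to F(u)$. This proves (ii). The initial subsequence was arbitrary, so (i) follows as well.
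\end{proof}

\begin{oss}
The proof uses no convexity. It also uses the bounds on $f_h(x,\cdot)$ and $f(x,\cdot)$ only on the ranges of $C^h(x)$ and $C(x)$, which is the form they take in \cite{Ve}.
\end{oss}

\subsection{Necessity of compactness in measure}

\begin{proof}[Proof of Theorem \ref{sharp}]
Assume (CM). By $(D_2)$ and reflexivity, each $F_h$ is lower semicontinuous in $L^p(\Om)$. It is thus the $\Gamma$-limit of a constant sequence, and Theorem \ref{main} shows that $\Xi_h$ attains its minimum. The rest of (ii) follows from the same theorem and from the bound in the second step of its proof.

Assume now that (CM) fails, and let $Z:=\{x\in\Om:C(x)=0\}$. We take $\varphi=0$ and $f(x,\eta)=|\eta|^p$.

\medskip\noindent{\bf Case 1:} $|Z|>0$. Fix a compact set $S\subset Z$ of positive measure. For $\psi\in C_c^\infty(\Om)$, the Lipschitz field $\psi X_j$ vanishes on $S$, so its divergence vanishes a.e.\ on $S$. Hence $\chi_A\in W^{1,p}_{X,0}(\Om)$ and $X\chi_A=0$ for every measurable $A\subset S$.

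Take $f_h=f$ and $g(x,s)=((|s|-1)^+)^p$, which satisfies $(D_3)$ with $d_0=2^{1-p}$. All the functions $\chi_A$ are minimizers. By repeated bisection we find sets $A_h\subset S$ with $|A_h\triangle A_k|=|S|/2$ for $h\ne k$. Thus (ii) fails.

\medskip\noindent{\bf Case 2:} $|Z|=0$. If $X_j(x_0)\ne0$, put $l(x):=2\langle X_j(x_0),x-x_0\rangle/|X_j(x_0)|^2$. Then
\begin{equation}\label{divpos}
\dive(lX_j)\ge1\quad\text{a.e.\ in some ball }B\Subset\Om\text{ centered at }x_0.
\end{equation}
Choose countably many cut-off functions as in Lemma \ref{local}, each supported in such a ball. Let $(w_h)_h$ be a bounded sequence in $W^{1,p}_X(\Om)$ with no subsequence converging in measure. For one of the cut-off functions $\zeta$ and some $M$, the sequence $(\zeta T_Mw_h)_h$ is not relatively compact in $L^1(\Om)$. Fix the corresponding $j$, $l$ and $B$.

Pass to a suitable subsequence and subtract its weak limit. We obtain Borel functions $u_h$, supported in $\supp\zeta$ and uniformly bounded, which are bounded in $W^{1,p}_{X,0}(\Om)$ and satisfy
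\[
u_h\to0\text{ weakly}^*\text{ in }L^\infty(\Om),\qquad\int_\Om u_h^2\,dx\ge2\delta>0.
\]
By \eqref{friedrichs}, every bounded $v\in W^{1,p}_X(\Om)$ satisfies
\begin{equation}\label{ibp}
\int_\Om l\,u_h\,X_jv\,dx=-\int_\Om v\,\big(l\,X_ju_h+u_h\dive(lX_j)\big)\,dx.
\end{equation}

Define $f_h(x,\eta):=|\eta|^p+l(x)u_h(x)\eta_j$. These integrands satisfy $(D_2)$, and we claim that $(F_h)_h$ $\Gamma$-converges to $F$. Since $F$ is lower semicontinuous, it suffices to show that $\int lu_hX_jv_h\to0$ whenever $v_h\to v$ in $L^p(\Om)$ and $(v_h)_h$ is bounded in $W^{1,p}_X(\Om)$. Write
\[
X_jv_h=X_jv+X_jT_1(v_h-v)+\chi_{\{|v_h-v|>1\}}X_j(v_h-v).
\]
The contribution of the first term tends to zero by weak$^*$ convergence. That of the second does so by \eqref{ibp}, since $T_1(v_h-v)\to0$ in $L^{p'}(\Om)$. The third term tends to zero in $L^1(\Om)$ by H\"older's inequality. The claim is proved.

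With $g(x,s)=|s|^p$ we have $\min\Xi=0$. However, \eqref{divpos} and \eqref{ibp} give
\[
\int_\Om l\,u_hX_ju_h\,dx=-\frac12\int_\Om u_h^2\dive(lX_j)\,dx\le-\delta.
\]
Thus $\Xi_h(tu_h)\le ct^p-\delta t$ for $t>0$. Choosing $t$ small, we get $\sup_h\inf\Xi_h<0$.
\end{proof}

\subsection{Differentiability of the limit and momenta}

As in \cite{ADMZ,MPSC2}, we apply the $\Gamma$-$\liminf$ inequality to perturbations of a recovery sequence. We use linear perturbations on small balls and keep the Taylor remainder, which gives a pointwise inequality for $f$.

\begin{proof}[Proof of Theorem \ref{momenta}]
Let $u_h$ and $u$ be as in (ii), and put $\gamma:=a_0+a_1+b^p$. Convexity and growth give $|\nabla_\eta f_h(x,\eta)|\le c(|\eta|^p+\gamma(x))^{1/p'}$; see \cite[Lemma 3.8]{MPSC2}. Along a subsequence, $\nabla_\eta f_h(\cdot,X^hu_h)$ therefore converges weakly in $L^{p'}(\Om)^m$ to some $\Lambda$.

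\medskip\noindent{\bf 1st step.} Let $B\Subset\Om$ be a ball. By Vitali's theorem, $\Om\setminus B$ is, up to a null set, a countable disjoint union of balls compactly contained in $\Om$. Apply the $\Gamma$-$\liminf$ inequality on each of them, and sum using $f_h+a_0\ge0$. This gives
\[
\liminf_h\int_{\Om\setminus B}f_h(x,X^hu_h)\,dx\ge\int_{\Om\setminus B}f(x,Xu)\,dx.
\]
The same inequality holds on $B$, and $F_h(u_h)\to F(u)$. Hence
\begin{equation}\label{localrec}
F_h(u_h,B)\to F(u,B),\qquad\limsup_h\int_B|X^hu_h|^p\,dx\le c\int_B(|Xu|^p+\gamma)\,dx.
\end{equation}

\medskip\noindent{\bf 2nd step.} By \eqref{holder},
\[
f_h(x,\eta+\eta')\le f_h(x,\eta)+\langle\nabla_\eta f_h(x,\eta),\eta'\rangle+\bar c\,|\eta'|^{1+\alpha}\big(2|\eta|+|\eta'|+b(x)\big)^{p-1-\alpha}.
\]
Take $\eta=X^hu_h$ and $\eta'=C^h\xi$, with $\xi\in\mathbb Q^n$. Apply the $\Gamma$-$\liminf$ inequality on $B$ to $u_h+\langle\xi,\cdot\rangle$. With $\vartheta:=(1+\alpha)/p\le1$, H\"older's inequality and \eqref{localrec} yield
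\begin{multline*}
\int_B\big(f(x,Xu+C\xi)-f(x,Xu)-\langle\Lambda,C\xi\rangle\big)\,dx\\
\le c\Big(\int_B|C\xi|^p\,dx\Big)^{\vartheta}\Big(\int_B\big(|Xu|^p+|C\xi|^p+\gamma\big)\,dx\Big)^{1-\vartheta}.
\end{multline*}
Here $c$ depends only on $p,\alpha,c_0,c_1,\bar c$. Divide by $|B|$, shrink $B$ to a Lebesgue point, and use continuity in $\xi$. For a.e.\ $x$ and all $\eta'\in H(x)$ we obtain
\begin{equation}\label{pointwise}
f(x,Xu+\eta')-f(x,Xu)-\langle\Lambda,\eta'\rangle\le c|\eta'|^{1+\alpha}\big(|Xu|^p+|\eta'|^p+\gamma\big)^{1-\vartheta}.
\end{equation}
Thus $\Pi(x)\Lambda(x)$ is the only subgradient of $f(x,\cdot)|_{H(x)}$ at $Xu(x)$. This function is therefore differentiable at that point, and $\Pi\Lambda=\nabla_Hf(\cdot,Xu)$ a.e. The right-hand side does not depend on the subsequence, which proves (ii).

\medskip\noindent{\bf 3rd step.} Each linear function $u=\langle\xi_0,\cdot\rangle$, $\xi_0\in\mathbb Q^n$, has a recovery sequence, so it satisfies \eqref{pointwise} for some $\Lambda$. Add the inequalities for $\eta'$ and $-\eta'$, and use continuity in $\xi_0$. For a.e.\ $x$ and all $\eta,\eta'\in H(x)$ we get
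\[
f(x,\eta+\eta')+f(x,\eta-\eta')-2f(x,\eta)\le c|\eta'|^{1+\alpha}\big(|\eta|^p+|\eta'|^p+\gamma(x)\big)^{1-\vartheta}.
\]
Hence $f(x,\cdot)|_{H(x)}$ has a unique subgradient at every point. A finite convex function with this property is of class $C^1$ \cite[Theorem 25.1 and Corollary 25.5.1]{Ro}, and (i) follows.
\end{proof}

\begin{oss}
Convergence on subsets, which is also used in \cite[Theorem 3.7]{MPSC2}, serves to identify $f$ pointwise. The restriction $\alpha>0$ is needed in (i). Indeed, let $X^h=X$ be the Euclidean gradient. The integrands $f_h(\eta)=|\eta|^p+(|\eta|^2+1/h)^{1/2}$ satisfy \eqref{holder} with $\alpha=0$, and their limit $|\eta|^p+|\eta|$ is not differentiable at the origin.
\end{oss}

\end{document}
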